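\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{tp}}

\title{\textbf{On groups of dp-rank 2}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We prove that every group of dp-rank at most $2$ is solvable-by-finite, which extends Cherlin's theorem on groups of Morley rank $2$. The bound $2$ is optimal. We first show that the connected abelian subgroups of such a group generate a metabelian subgroup, and deduce that the group is metabelian-by-(finite exponent). We then treat the finite exponent case, by showing that a group which is not locally finite has a definable quotient whose minimal normal subgroup has just one non-trivial conjugacy class. \newline

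\noindent\textbf{AI Declaration:} The arguments and the text of this paper were produced by an AI system. \newline

\noindent\textbf{Notation:} We work in a monster model $\C$ of a complete theory $T=T^{\mathrm{eq}}$, and identify definable sets with their $\C$-points. Parameters are allowed, `invariant' means invariant over some small set, and $\rk$ denotes dp-rank.

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Longer commutators are left-normed. For a subset $X$ of a group $G$, let $X^G$ be the set of conjugates of elements of $X$, and $X^k$ the set of products of $k$ elements of $X$. Put $\delta_0(X)=X$ and $\delta_{i+1}(X)=\{[x,y]:x,y\in\delta_i(X)\}$. If $X=X^G$, then $\delta_i(X)$ generates the $i$-th derived subgroup of $\langle X\rangle$. For subgroups $H,K$ we write $H\lesssim K$ if $H\cap K$ has finite index in $H$. The `core' of $K$ in $G$ is $\bigcap_{g\in G}K^g$.

\section{Introduction}
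The theory of groups of finite Morley rank begins with two theorems: groups of rank $1$ are abelian-by-finite (Reineke \cite{reineke}), and groups of rank $2$ are solvable-by-finite (Cherlin \cite{cherlin}). Cherlin's theorem has counterparts for superstable groups \cite{cherlin_shelah}, for o-minimal groups \cite{npr}, for superrosy NIP groups with hereditarily finitely satisfiable generics \cite{ekp}, and for pseudofinite groups with a fine additive dimension \cite{wagner_dim,karhumaki_wagner}. Dp-rank is a notion of dimension which is also available in valued fields and in many other unstable structures, and it is natural to ask whether the two theorems hold for it.

Rank $1$ is now understood. Simon \cite{simon_ordered} proved that dp-minimal groups are abelian-by-(finite exponent). They need not be abelian-by-finite \cite{simonetta}. Stonestrom proved that they are definably amenable \cite{stonestrom_f}, and that they are nilpotent-by-finite if they have a distal f-generic type \cite{stonestrom}. Wagner \cite{wagner} obtained the latter conclusion in general. As far as I know, the question for rank $2$ has remained open, even for torsion-free groups. We answer it here.

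\begin{theorem1}
Every definable group of dp-rank at most $2$ has a definable solvable normal subgroup of finite index.
\end{theorem1}

In particular such a group is definably amenable, and if it is infinite then it is not simple. The theorem applies to every group definable on a subset of $M^2$, where $M$ is any dp-minimal structure, for instance a weakly o-minimal, C-minimal or P-minimal one. It contains Cherlin's theorem, since dp-rank is bounded by Morley rank. The simple groups $\mathrm{PSL}_2(\mathbb{C})$ and $\mathrm{SO}_3(\mathbb{R})$ have dp-rank $3$, so the bound cannot be raised. The group $\mathbb{C}\rtimes\mathbb{C}^\times$ shows that `solvable' cannot be replaced by `nilpotent'.

The classical proofs do not adapt, because passing to a subgroup of infinite index, or to a quotient by an infinite subgroup, need not lower the dp-rank. We use instead the main idea of \cite{stonestrom}. One forms a word in the terms of several mutually indiscernible sequences. The rank bound forces the resulting element to forget one of the sequences, and translation-invariant types turn this into an algebraic identity. Stonestrom uses words such as $a^b$, in two sequences. We use products of three, and combine the outcome with the commutator computation behind It\^o's theorem \cite{ito} on products of two abelian groups. This gives the following, where a type-definable group $A$ is called `connected' if $A=A^{00}$.

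\begin{theorem2}
Let $G$ be a definable group of dp-rank at most $2$. The connected abelian subgroups of $G$ generate a metabelian group, and $G$ has a definable metabelian normal subgroup with quotient of finite exponent.
\end{theorem2}

Theorem 2 is proved in Section \ref{abelian section}. In Section \ref{exponent section} we use it to show that groups of finite exponent and dp-rank at most $2$ are locally finite. The end of that argument borrows Johnson's use of `heavy' sets in dp-finite fields \cite{johnson} and Reineke's argument on conjugacy classes. In Section \ref{solvability section} we deduce Theorem 1, with the help of a lemma from \cite{stonestrom} on nilpotence in Morley sequences.

\section{Preliminaries}
\subsection{Groups}
We use the identities $[xy,z]=[x,z]^y[y,z]$ and $[x,yz]=[x,z][x,y]^z$ without comment. The next lemma is It\^o's computation \cite{ito}, stated with only the hypotheses that it needs.

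\begin{lemma}\label{ito}
Let $A,B$ be abelian subgroups of a group, and let $a,\alpha\in A$ and $b,\beta\in B$. If $b\alpha\in AB$ and $a\beta\in BA$, then $[a,b]$ commutes with $[\alpha^{-1},\beta^{-1}]$.
\end{lemma}
\begin{proof}
Choose $b'\in B$ and $a'\in A$ with $b^\alpha\in Ab'$ and $a^\beta\in Ba'$. Then $[x,b]^\alpha=[x,b']$ for all $x\in A$, and $[a,y]^\beta=[a',y]$ for all $y\in B$. Hence $[a,b]^{\alpha\beta}=[a',b']=[a,b]^{\beta\alpha}$.
\end{proof}

Part (1) below is Zelmanov's solution of the restricted Burnside problem \cite{zelmanov}. Part (2) is due to Hall, Kulatilaka and Kargapolov, and part (3) to P.~Hall; see 14.3.7 and 5.2.10 in \cite{robinson}.

\begin{fact}\label{group facts}
\begin{enumerate}
\item For all $d,e$, the finite $d$-generated groups of exponent dividing $e$ have bounded order.
\item An infinite locally finite group has an infinite abelian subgroup.
\item If $K\trianglelefteq H$, and $K$ and $H/K'$ are nilpotent, then $H$ is nilpotent.
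\end{enumerate}
\end{fact}

By (1), a group of finite exponent which is residually locally finite is locally finite. Also, a group of finite exponent which is not locally finite has a subgroup $F$ such that
\begin{equation}\tag{$\ast$}
F\text{ is non-trivial, finitely generated, of finite exponent, and has no proper subgroup of finite index.}
\end{equation}
Indeed, take the intersection of the finite-index subgroups of an infinite finitely generated subgroup. A group satisfying ($\ast$) is perfect, and its non-trivial quotients satisfy ($\ast$). It has no non-trivial homomorphism to a compact Hausdorff group, by the Peter--Weyl theorem and Burnside's theorem that complex linear groups of finite exponent are finite.

\subsection{Model theory}
A group of finite dp-rank, with its induced structure, is NIP. So for the rest of the paper we may \uline{assume that $T$ is NIP and that $G$ is a definable group}. Our general reference is \cite{simon_book}.

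\subsubsection{Dp-rank}
Let $X$ be a definable set. Then $\rk(X)\leqslant n$ means that, for any $n+1$ sequences mutually indiscernible over a small set $C$ defining $X$, and any $x\in X$, one of the sequences is indiscernible over $(C,x)$. There are two standard sources of such sequences. Morley sequences of $C$-invariant types, each taken over $C$ and the preceding ones, are mutually indiscernible over $C$. And by Ramsey's theorem, finitely many $C$-indiscernible sequences can be made mutually indiscernible without changing their individual types over $C$. Subadditivity in the following is from \cite{kou}.

\begin{fact}\label{rank facts}
For non-empty definable sets, $\rk(X)=0$ if and only if $X$ is finite, $\rk(X\cup Y)=\max\{\rk(X),\rk(Y)\}$, and $\rk(X\times Y)=\rk(X)+\rk(Y)$. If $X\to Y$ is a definable surjection whose fibers have rank at most $m$, then $\rk(Y)\leqslant\rk(X)\leqslant\rk(Y)+m$.
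\end{fact}

\begin{lemma}\label{two subgroups}
If $A,B\leqslant G$ are definable, then $\rk(A/(A\cap B))+\rk(B/(A\cap B))\leqslant\rk(G)$.
\end{lemma}
\begin{proof}
The map $ab^{-1}\mapsto(a(A\cap B),b(A\cap B))$ is a well-defined surjection from $AB$ onto the product of the two coset spaces.
\end{proof}

For a small model $M$, the Shelah expansion $M^{\mathrm{Sh}}$ has a predicate for the trace on $M$ of each $\C$-definable set. It eliminates quantifiers and is NIP \cite{shelah}. An $M$-definable set has the same dp-rank in $M^{\mathrm{Sh}}$ as in $M$: dp-rank is witnessed by ict-patterns, and by quantifier elimination the finite parts of a pattern in $M^{\mathrm{Sh}}$ give finite patterns in $\C$ for fixed formulas.

\subsubsection{NIP groups}
By the Baldwin--Saxl theorem \cite{baldwin_saxl}, for each uniformly definable family of subgroups there is $n$ such that every finite intersection of members equals the intersection of at most $n$ of them.

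\begin{lemma}\label{core}
Suppose $G$ has finite exponent and $K\leqslant G$ is definable. If for every $g\in G$ we have $K^g\lesssim K$ or $K\lesssim K^g$, then the core of $K$ has finite index in $K$.
\end{lemma}
\begin{proof}
Since $\lesssim$ is transitive and $g$ has finite order, each of the two relations implies the other. By compactness the indices $[K:K\cap K^g]$ are bounded. By Baldwin--Saxl, so are the indices in $K$ of all finite intersections of the groups $K\cap K^g$.
\end{proof}

Every type-definable $N\leqslant G$ has a smallest type-definable subgroup $N^{00}$ of bounded index. It is defined over the same parameters, and $N/N^{00}$ is a compact Hausdorff group. A `connected' subgroup will always be a type-definable one with $N=N^{00}$. Solvable groups are definably amenable, which gives the following; see \cite{hrushovski_pillay} and Section 2.2.1 of \cite{stonestrom}.

\begin{fact}\label{generics}
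Let $N\leqslant G$ be connected and solvable. There is a global type $q$ concentrated on $N$, invariant over a small model $M$, and fixed by left and right translation by all elements of $N$.
\end{fact}

We call such a $q$ a `generic' of $N$; note that $q^{-1}$ is then also a generic. Let $C\supseteq M$ be small. Every element of $N$ has the form $ab^{-1}$ with $a,b\models q|_C$. So a $C$-invariant subgroup of $G$ which contains a realization of $q|_C$ contains $N$. If $(a_0,a_1)$ is a Morley sequence of $q$ over $C$, then $a_0^{-1}a_1$ and $a_1a_0^{-1}$ realize $q|_C$. It follows that $N$ has no proper invariant subgroup of bounded index. We refer to these remarks as `genericity'.

The next fact is the lemma of Section 3.2 of \cite{stonestrom}, specialized to dp-rank $2$.

\begin{fact}\label{morley nilpotence}
Suppose $\rk(G)\leqslant2$, and let $q$ be an $M$-invariant global type on $G$. If a Morley sequence of $q$ over $M$ of length $3$ generates a nilpotent group of class less than $c$, then $q^{\otimes c}\vdash[x_{\sigma(1)},\dots,x_{\sigma(c)}]=1$ for some permutation $\sigma$.
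\end{fact}

Finally we record the standard double centralizer construction; compare \cite{houcine}.

\begin{lemma}\label{envelope}
If $Y\subseteq G$ is type-definable and $\langle Y^G\rangle$ has derived length at most $d$, then $Y$ lies in a definable normal subgroup of derived length at most $d$.
\end{lemma}
\begin{proof}
By compactness there is a definable $D=D^G$ containing $Y$ with $\delta_d(D)=\{1\}$. If $d>0$, then $Z(C_G(\delta_{d-1}(D)))$ is a definable abelian normal subgroup containing $\delta_{d-1}(D)$. Factor it out and use induction.
\end{proof}

\section{Abelian subgroups}\label{abelian section}
In this section \uline{assume that $\rk(G)\leqslant2$}.

\subsection{Two abelian subgroups}
Fix connected abelian subgroups $A,B\leqslant G$, with generics $p,q$ respectively. Fix a small model $M$ over which the groups are defined and the types are invariant. We will show that $H=\langle A,B\rangle$ is metabelian. Recall that $H'$ is generated by the commutators $[a,b]$ with $a\in A$ and $b\in B$. Define the $M$-invariant sets and groups
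\begin{align*}
A^+&=\{\alpha\in A:q(y)\vdash y\alpha\in AB\}, & U&=\langle[\alpha^{-1},b]:\alpha\in A^+,\ b\in B\rangle,\\
B^+&=\{\beta\in B:p(x)\vdash x\beta\in BA\}, & V&=\langle[\beta^{-1},a]:\beta\in B^+,\ a\in A\rangle.
\end{align*}
Each of the next three lemmas also holds with the roles of $A$ and $B$ exchanged.

\begin{lemma}\label{U abelian}
The group $U$ is abelian and is normalized by $B$.
\end{lemma}
\begin{proof}
The second claim follows from the identity $[c,b]^{y}=[c,y]^{-1}[c,by]$. For the first, fix $\alpha_1,\alpha_2\in A^+$ and $b_1,b_2\in B$. If $y_1,y_2$ each realize $q|_{(M,\alpha_1,\alpha_2)}$, then $y_1\alpha_2\in AB$ and $\alpha_1^{-1}y_2^{-1}\in BA$. So $[\alpha_1^{-1},y_1]$ commutes with $[\alpha_2^{-1},y_2]$, by Lemma \ref{ito}.

Now let $y\models q|_{(M,\alpha_1,\alpha_2,b_1,b_2)}$, and apply this with $y_i\in\{y,b_iy\}$. By the identity above, $[\alpha_1^{-1},b_1]^y$ commutes with $[\alpha_2^{-1},b_2]^y$. Conjugating by $y^{-1}$ finishes the proof.
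\end{proof}

\begin{lemma}\label{double coset}
If $H$ is not metabelian, then all realizations of $q|_M$ lie in a single double coset $AwA$.
\end{lemma}
\begin{proof}
Let $(a_i)_{i\in\omega}+(a'_i)_{i\in\omega}$ be a Morley sequence of $p$ over $M$, and let $(b_i)_{i\in\omega}$ be a Morley sequence of $q$ over all of this. Put $x=a_0b_0a'_0$. One of the three sequences is indiscernible over $(M,x)$.

Suppose it is $(a'_i)$. Since $x\in ABa'_0$, also $x\in ABa'_1$, so that $b_0a'_0(a'_1)^{-1}\in AB$. Thus $a'_0(a'_1)^{-1}\in A^+$. Its inverse realizes $p|_M$, so by invariance $[a,b]\in U$ for all $a\models p|_M$ and $b\in B$. Given $c_1,c_2\in A$ and $d_1,d_2\in B$, take $a\models p|_{(M,c_1,c_2)}$. Then $[c_i,d_i]^a=[c_ia,d_i][a,d_i]^{-1}\in U$ for $i=1,2$. So $[c_1,d_1]$ and $[c_2,d_2]$ commute by Lemma \ref{U abelian}, and $H$ is metabelian, a contradiction.

If it is $(a_i)$, the same argument applies to $x^{-1}$ and the generics $p^{-1},q^{-1}$. So it is $(b_i)$. From $x\in Ab_0A$ we get $x\in Ab_1A$, whence $Ab_0A=Ab_1A$. Now any two realizations of $q|_M$ lie in the double coset of a realization of $q$ over both of them.
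\end{proof}

\begin{lemma}\label{transitive}
Suppose $H$ is not metabelian, and let $(b_0,b_1)$ be a Morley sequence of $q$ over $M$. Then $b_1\alpha\in Ab_0$ for some $\alpha\in A^+$.
\end{lemma}
\begin{proof}
The conclusion depends only on $\tp(b_0,b_1/M)$, and $A^+$ does not depend on $M$. So we may enlarge $M$ to contain the element $w$ of Lemma \ref{double coset}. Let $\Xi=\{\xi\in A:w\xi\in AB\}$, and note that $\Xi B\cap A=\Xi$. By Ramsey and compactness there is an $M$-indiscernible sequence $(b_i,\xi_i)_{i\in\mathbb{Q}}$ such that $(b_i)$ is a Morley sequence of $q$ over $M$, $\xi_i\in A$, and $Ab_i=Aw\xi_i$. In particular $\xi_i\in\Xi$.

The segments indexed by $(0,1)$, $(1,2)$ and $(2,3)$ are mutually indiscernible over $M$. Choose $i,j,k$ in these intervals respectively, and put $x=\xi_i\xi_jb_k$. Then $x\in Ab_k$. Since $B\not\leqslant A$, genericity gives $x\notin Ab_{k'}$ for $k'>k$. So one of the first two segments is indiscernible over $(M,x)$.

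If it is the first, then from $x\in\xi_i\Xi B$ we get $x\in\xi_l\Xi B$ for $i<l<1$. If it is the second, then from $x\in\xi_j\Xi B$ we get $x\in\xi_l\Xi B$ for $1<l<j$. Either way $\xi_i\xi_l^{-1}\xi_j\in\Xi B\cap A=\Xi$ with $i<l<j$, and so $\xi_0\xi_1^{-1}\xi_2\in\Xi$. Thus $\alpha=\xi_0\xi_1^{-1}$ satisfies $Ab_1\alpha=Ab_0$ and $b_2\alpha\in AB$.

The cosets $Ab_i$ lie in one orbit of the abelian group $A$ acting on the right, so they have the same stabilizer in $A$. Hence $b_2\alpha'\in AB$ for \textit{every} $\alpha'\in A$ with $Ab_1\alpha'=Ab_0$. This is a property of $\tp(b_2/M,b_0,b_1)$, so it also holds for a realization of $q|_{(M,b_0,b_1,\alpha)}$. Therefore $\alpha\in A^+$.
\end{proof}

\begin{lemma}\label{pair}
The group $H=\langle A,B\rangle$ is metabelian.
\end{lemma}
\begin{proof}
Suppose not. We first show that $N=U\cap V$ is normal in $H$. Let $P=UB$ and $Q=VA$, which are groups by Lemma \ref{U abelian}. Take $b_0,b_1,\alpha$ as in Lemma \ref{transitive}, say $b_1\alpha=\alpha'b_0$ with $\alpha'\in A$. Then
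$$b_1^{-1}\alpha'\alpha^{-1}=\alpha b_0^{-1}\alpha^{-1}\in b_0^{-1}U.$$
So $\alpha'\alpha^{-1}\in A\cap P$ and $b_1b_0^{-1}\in(A\cap P)U$. By genericity $B\leqslant(A\cap P)U$, and symmetrically $A\leqslant(B\cap Q)V$. Thus $H$ is generated by $U$, $V$, $A\cap P$ and $B\cap Q$. The first two centralize $N$, and each of the last two normalizes both $U$ and $V$. So $N$ is an abelian normal subgroup of $H$.

We now show that $H/N$ is abelian, which gives the contradiction. Write $\equiv$ for congruence modulo $N$, and put $A_1=\langle A^+\rangle$ and $B_1=\langle B^+\rangle$. For $\alpha\in A^+$ and $\beta\in B^+$ we have $[\alpha^{-1},\beta^{-1}]\in N$, so $A_1$ and $B_1$ commute modulo $N$. Comparing two realizations of $q|_M$ with a third one generic over both, Lemma \ref{transitive} gives
$$b'\in AbA_1\ \text{ for all }b,b'\models q|_M,\qquad\text{and likewise}\qquad a'\in BaB_1\ \text{ for all }a,a'\models p|_M.$$

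Let $z\in A_1$ and $a\models p|_{(M,z)}$. Then $az\models p|_M$, so $az=\gamma a\beta$ with $\gamma\in B$ and $\beta\in B_1$. Hence $\gamma^a=z\beta^{-1}$ commutes with $B_1$ modulo $N$. Any $a'\models p|_M$ lies in $BaB_1$, so $\gamma^{a'}\equiv\gamma^a$. As every element of $A$ has the form $a'(a'')^{-1}$ with $a',a''\models p|_M$, it follows that $\gamma$ commutes with $A$ modulo $N$. Then $z\equiv\gamma\beta\in B$, and so $z$ is central modulo $N$.

Thus $A_1$ is central modulo $N$. For $c\in A$ and $b,b'\models q|_M$ we get $c^{b'}\equiv c^b$, since $b'\in AbA_1$. So $B$ commutes with $A$ modulo $N$, as needed.
\end{proof}

\subsection{Many abelian subgroups}

\begin{lemma}\label{triple}
Among any three connected abelian subgroups $A,B,C$ of $G$, one is contained in the subgroup generated by the other two.
\end{lemma}
\begin{proof}
Suppose not. Write $H_A=\langle B,C\rangle$, $H_B=\langle A,C\rangle$, $H_C=\langle A,B\rangle$ and $O=H_A\cap H_B\cap H_C$. These groups are metabelian by Lemma \ref{pair}. Work over a small model $M$ over which $A,B,C$ are defined and have invariant generics. Let $(a_i),(b_i),(c_i)$ be mutually indiscernible Morley sequences of these generics, and put $x=a_0b_0c_0$.

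By genericity $x\in a_0H_A\setminus a_1H_A$ and $x\in H_Cc_0\setminus H_Cc_1$. So $(b_i)$ is indiscernible over $(M,x)$, and hence $b_1=\alpha b_0\gamma$ with $\alpha\in A$ and $\gamma\in C$. This equation shows that $\alpha\in H_A$ and $\gamma\in H_C$, so $\alpha,\gamma\in O$. Let $U_B$ be the derived subgroup of $\langle B,O\rangle$. Then $b_1b_0^{-1}\in U_BO$, so $B\leqslant U_BO$ by genericity. Define $U_A,U_C$ similarly. By symmetry $A\leqslant U_AO$ and $C\leqslant U_CO$. Both $U_A$ and $U_B$ lie in the abelian group $H_C'$, and similarly for the other two pairs, so $U_A,U_B,U_C$ commute pairwise.

Choose $u_0\in U_A\cap a_0O$, and then $u_i$ with $(a_i,u_i)\equiv_M(a_0,u_0)$. By Ramsey we may assume that $(a_i,u_i)_{i\in\omega}$ is $M$-indiscernible. So $(u_i)$ is an indiscernible sequence in $U_A$ whose terms lie in distinct left cosets of $H_A$. Obtain $(v_i)$ in $U_B$ and $(w_i)$ in $U_C$ in the same way, and make the three sequences mutually indiscernible. Since its factors commute, $y=u_0v_0w_0$ lies in $u_0H_A\cap v_0H_B\cap w_0H_C$. So none of the three sequences is indiscernible over $(M,y)$, a contradiction.
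\end{proof}

\begin{theorem}\label{omega}
The connected abelian subgroups of $G$ generate a metabelian normal subgroup.
\end{theorem}
\begin{proof}
By Lemma \ref{triple}, a group generated by finitely many of them is generated by at most two. Apply Lemma \ref{pair}.
\end{proof}

\begin{corollary}\label{normal metabelian}
If $G$ has an infinite abelian subgroup, then it has an infinite definable metabelian normal subgroup.
\end{corollary}
\begin{proof}
By Baldwin--Saxl the abelian groups $Z(C_G(X))$, for finite $X\subseteq G$, are uniformly definable. By hypothesis there is no finite bound on their orders. So by compactness $G$ has an infinite definable abelian subgroup $A$. By Theorem \ref{omega}, Lemma \ref{envelope} applies to $A^{00}$ with $d=2$.
\end{proof}

\begin{corollary}\label{metabelian by exponent}
There is a definable metabelian normal subgroup $N$ such that $G/N$ has finite exponent.
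\end{corollary}
\begin{proof}
Let $a_1,\dots,a_4\in G$ and $A_i=Z(C_G(a_i))$. By Theorem \ref{omega} and Lemma \ref{envelope}, some definable metabelian normal subgroup contains all four groups $A_i^{00}$. It meets each $A_i$ in a subgroup of finite index. So for all large $n$ the normal closure of $\{a_1^{n!},\dots,a_4^{n!}\}$ is metabelian. For each $n$ this is a definable condition on $(a_1,\dots,a_4)$, and it becomes weaker as $n$ grows. By compactness one $n$ works for all tuples. Then the normal set $X=\{g^{n!}:g\in G\}$ satisfies $\delta_2(X)=\{1\}$, and we apply Lemma \ref{envelope} to $X$.
\end{proof}

This proves Theorem 2.

\section{Finite exponent case}\label{exponent section}
In this section \uline{assume that $G$ has finite exponent and that $\rk(G)\leqslant2$}. We will show that $G$ is locally finite.

Call $G$ `critical' if it has a subgroup $F$ satisfying ($\ast$) which lies in every non-trivial normal subgroup of $G$. In that case let $\Sigma$ be a finite generating set of $F$. By compactness there is $k$ such that $\Sigma\subseteq(\{1,x,x^{-1}\}^G)^k$ for all $x\neq1$. This is a first-order property of $\Sigma$. So $G$ remains critical in a monster model of the theory of $M^{\mathrm{Sh}}$, for any small model $M$ containing $\Sigma$ and defining $G$.

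\subsection{Critical quotients}

\begin{lemma}\label{type-definable kernel}
Let $F=\langle\Sigma\rangle\leqslant G$ satisfy ($\ast$), with $\Sigma$ finite. Let $J$ be maximal among the normal subgroups of $G$ not containing $F$. Then $J$ is the intersection of a decreasing sequence of definable sets $U_k=U_k^{-1}=U_k^G$, $k\in\omega$.
\end{lemma}
\begin{proof}
By Zorn's lemma, every normal subgroup not containing $F$ lies in a maximal one. We claim that there are at most two maximal ones. Suppose $J_1,J_2,J_3$ are three. Then $F\leqslant J_iJ_j$ for $i\neq j$. So there are subgroups $R_i\leqslant J_i$, each the normal closure of a finite set, with $F\leqslant R_iR_j$ for $i\neq j$. Hence
$$F=F'\leqslant[R_1R_2,R_1R_3]\leqslant R_1(R_2\cap R_3).$$
The image of $F$ in $G/R_1$ satisfies ($\ast$), so it has an infinite conjugacy class. Thus some $u\in R_2\cap R_3$ has infinitely many conjugates modulo $R_1$. Work over a small set containing $u$ and the normal generators of the $R_i$. The complement of $R_1$ is type-definable, so there is an indiscernible sequence in $u^G\subseteq R_2\cap R_3$ whose terms are distinct modulo $R_1$. Do the same for the other two indices, over a common base, and make the three sequences mutually indiscernible. The product of their first terms is congruent modulo $R_i$ to the first term of the $i$-th sequence. So none of them is indiscernible over this product, a contradiction.

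If there is a second maximal subgroup, choose $b\in J$ outside it. Otherwise let $b=1$. Then $x\in J$ if and only if the normal closure of $\{x,b\}$ does not contain $F$. So we may take
$$U_k=\{x\in G:\Sigma\not\subseteq(\{1,x^{\pm1},b^{\pm1}\}^G)^k\}.\qedhere$$
\end{proof}

\begin{lemma}\label{critical quotient}
If $G$ is not locally finite, then $G/J$ is critical for some definable normal subgroup $J$.
\end{lemma}
\begin{proof}
Take $F,\Sigma,J,U_k$ as in Lemma \ref{type-definable kernel}, and name the parameters involved. By maximality of $J$ it suffices to show that $J=U_k$ for some $k$. Suppose not. Then $F^G\subseteq\langle U_k\rangle$ for every $k$. By compactness, for each $k$ there is $l$ with $U_l^3\subseteq U_k$.

Since $G/G^{00}$ is compact, $F\leqslant G^{00}$. If every element of $\Sigma$ had boundedly many conjugates modulo $J$, then $G^{00}$ would centralize $F$ modulo $J$, giving $F=F'\leqslant J$. So by Erd\H{o}s--Rado there are $f\in\Sigma$ and $k_0$ such that
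\begin{equation}\label{separated}
f^G\text{ contains arbitrarily long sequences }(x_i)\text{ with }x_ix_j^{-1}\notin U_{k_0}\text{ for all }i\neq j.
\end{equation}
We will contradict this by covering $f^G$ with boundedly many right cosets of a subgroup $H\subseteq U_{k_0}$.

\smallskip\noindent\textit{Step 1: a type of maximal rank modulo $J$.} Say that $x\in G$ `detects' a sequence $I$ over a set $C$ if there is no $x'\in xJ$ such that $I$ is indiscernible over $(C,x')$. This persists when $C$ is enlarged. Let $r_k$ be the largest number of sequences, mutually indiscernible over some small $C$, which are all detected over $C$ by a single element of $U_k$. Then $2\geqslant r_0\geqslant r_1\geqslant\dots\geqslant0$. Choose $k\geqslant k_0$ from which $r_k$ has a constant value $r$, and choose $Y=U_l$ with $l\geqslant k$ and $Y^3\subseteq U_k$.

Take $y\in Y$ and sequences $\bar I=(I_1,\dots,I_r)$, mutually indiscernible over $C$ and detected by $y$ over $C$. By compactness there is $j$ such that no $I_t$ is indiscernible over $(C,x')$ for any $x'\in yU_j$. Choose $Z=U_m\subseteq Y$ with $Z^2\subseteq U_j$. Then every element of $yZ$ detects each $I_t$ over $C$. This is a property of $\tp(y,\bar I/C)$.

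Extend the $I_t$ to mutually $C$-indiscernible sequences $I_t^0+I_t^1+\cdots$, where each $I_t^n$ has the order type of $I_t$. Choose $y^n$ with $(y^n,\bar I^n)\equiv_C(y,\bar I)$. Let $M\supseteq C$ be a small model containing all of this, and let $P$ be the limit of the types $\tp(y^n,\bar I^n/\C)$ along a non-principal ultrafilter. Then $P$ is $M$-invariant and extends $\tp(y,\bar I/C)$. Moreover $P$ says that the $r$ sequences are mutually indiscernible over $\C$. Indeed, choosing from each $\bar I^n$ a finite tuple of one fixed order type always yields an indiscernible sequence. So by NIP, for large $n$, a given formula over $\C$ has the same truth value on all such tuples from $\bar I^n$.

\smallskip\noindent\textit{Step 2: its stabilizer.} Let $p(x)$ be the restriction of $P$ to its first variable, and put
$$H=\{g\in G:p(x)\vdash xg\in DJ\text{ for every definable }D\subseteq G\text{ in }p\}.$$
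Since $Y\in p$, we have $H\subseteq Y^{-1}YJ\subseteq U_{k_0}$. Let $g,h\in H$ and $D\in p$. For every $i$ we have $DU_ih^{-1}\in p$, and hence $p(x)\vdash xgh\in DU_iJ$. By compactness $\bigcap_iDU_iJ=DJ$, so $gh\in H$. As $G$ has finite exponent, $H$ is a subgroup.

\smallskip\noindent\textit{Step 3: if $\bar z=(z_i)_{i\in\omega}$ is an $M$-indiscernible sequence in $Z$, then $z_0z_1^{-1}\in H$.} Fix $D\in p$, defined over a tuple $d$. We construct a Morley sequence $(y_n)$ of $p$ over $(M,\bar z,d)$, and elements $y_n'$ with $y'_n=y_n$ for odd $n$ and $y'_n\in y_nz_0J$ for even $n$, such that $\bar z$ is indiscernible over each set $C_n=(M,y'_{<n})$.

At stage $n$, let $(y_n,\bar K)$ realize $P$ over everything chosen so far, including $\bar z$ and $d$. By invariance of $P$, the sequence $\bar z$ is indiscernible over $(C_n,y_n,\bar K)$. This settles the case of odd $n$. It also shows, with Step 1, that $K_1,\dots,K_r,\bar z$ are mutually indiscernible over $C_n$. The element $y_nz_0$ lies in $U_k$ and detects $K_1,\dots,K_r$ over $C_n$. Since $r_k=r$, it does not detect $\bar z$ over $C_n$. This gives $y'_n$ for even $n$.

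Now there is an automorphism $\sigma$ which fixes $M$ and all the $y'_n$, and sends $z_0$ to $z_1$. For odd $n$ we have $\sigma(y_n)=y_n\in D$. For even $n$ we have $\sigma(y_n)\in y_n'z_1^{-1}J=y_nz_0z_1^{-1}J$. The sequence $(\sigma(y_n))$ is indiscernible, so by NIP almost all of its terms lie in $D$. Thus $y_nz_0z_1^{-1}\in DJ$ for some $n$, and so $p(x)\vdash xz_0z_1^{-1}\in DJ$.

\smallskip\noindent\textit{Step 4: conclusion.} Suppose $z,z'\in Z$ have the same type over $M$. Take a Morley sequence, over $(M,z,z')$, of a coheir of that type. It remains $M$-indiscernible when either $z$ or $z'$ is put in front of it, so $z(z')^{-1}\in H$ by Step 3. Hence $Z\subseteq H\Lambda$ for a small set $\Lambda$. Since $Z$ is a normal set we have $ZH=HZ$, and by induction $Z^n\subseteq H\Lambda^n$. So $f^G\subseteq\langle Z\rangle\subseteq H\langle\Lambda\rangle$, contradicting (\ref{separated}).
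\end{proof}

\subsection{Subgroups of critical groups}
We will prove local finiteness first in rank $1$, where it also follows from \cite{wagner}, and then in rank $2$. So until Theorem \ref{locally finite}, \uline{assume either that $\rk(G)\leqslant1$, or that dp-minimal groups of finite exponent are already known to be locally finite, in all theories}. Call these the first and second case.

\begin{lemma}\label{no small subgroups}
In the second case, if $G$ is critical, then $G$ has no infinite locally finite subgroup, and every infinite definable subgroup of $G$ has rank $2$.
\end{lemma}
\begin{proof}
A critical group has no non-trivial metabelian normal subgroup. So the first claim follows from Fact \ref{group facts}(2) and Corollary \ref{normal metabelian}. The second claim follows from the first.
\end{proof}

\begin{lemma}\label{critical sections}
In the second case, suppose $J\trianglelefteq V\leqslant G$ are definable and $V/J$ is critical. Then the core of $J$ in $G$ has finite index in $J$.
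\end{lemma}
\begin{proof}
For $g\in G$, let $E_g$ be the image of $V\cap J^g$ in $V/J$. The groups $V\cap J^g$ and $J\cap V^g$ intersect in $J\cap J^g$, and their quotients by this intersection are definably isomorphic to $E_g$ and $E_{g^{-1}}$. So $\rk(E_g)+\rk(E_{g^{-1}})\leqslant2$ by Lemma \ref{two subgroups}. By Lemma \ref{no small subgroups} applied to $V/J$, one of $E_g,E_{g^{-1}}$ is finite.

Suppose $E_g$ is finite. The coset space $V/(V\cap J^g)$ maps onto $V/((V\cap J^g)J)$, which is a finite-to-one image of $V/J$ and so has rank $2$. By Lemma \ref{two subgroups} applied to $V$ and $J^g$, we get $J^g\lesssim V$. As $E_g$ is finite, $J^g\lesssim J$. If instead $E_{g^{-1}}$ is finite, the same argument gives $J\lesssim J^g$. Now apply Lemma \ref{core}.
\end{proof}

The next lemma uses only NIP.

\begin{lemma}\label{local cores}
Let $K\leqslant G$ be definable, and suppose that all finite intersections of conjugates of $K$ are infinite. Then there is such an intersection $V\leqslant K$ for which $\bigcap_{v\in V}W^v$ is infinite for every conjugate $W$ of $K$.
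\end{lemma}
\begin{proof}
Suppose not. Consider any such intersection $V\leqslant K$ and any cosets $g_1V,\dots,g_mV$. Choose a conjugate $W$ of $K$ such that $W_0=\bigcap_{v\in V}W^v$ is finite. The group $\bigcap_iW^{g_i^{-1}}$ is infinite, so there is $u$ with $u^{g_i}\in W\setminus W_0$ for all $i$. The set $E=\{g\in G:u^g\in W\}$ then contains each $g_i$ and omits some element of each $g_iV$. Also $EW=E$. So each $g_iV$ contains a left coset of $V\cap W$ inside $E$, and another one disjoint from $E$.

Start with the single coset $K$ and iterate. We obtain sets $E_1,E_2,\dots$, all of the form $\{g:u^g\in K^h\}$, which are Boolean independent. This contradicts NIP.
\end{proof}

\begin{lemma}\label{minimality}
Suppose $G$ is critical, as witnessed by $F$. Then every infinite definable subgroup $K$ of $G$ contains $S=\langle F^G\rangle$.
\end{lemma}
\begin{proof}
It suffices to show that the core of $K$ is non-trivial. In the first case this follows from Lemmas \ref{two subgroups} and \ref{core}.

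In the second case, suppose that the core is trivial. By Lemmas \ref{no small subgroups} and \ref{two subgroups}, any two infinite definable subgroups of $G$ have infinite intersection. So we can take $V$ as in Lemma \ref{local cores}. For each conjugate $W$ of $K$, the group $J_W=V\cap\bigcap_{v\in V}W^v$ is an infinite definable normal subgroup of $V$, and $\bigcap_WJ_W=1$.

The group $V$ is infinite, so it is not locally finite. Hence some $V/J_W$ is not locally finite, by Fact \ref{group facts}(1). By Lemma \ref{critical quotient} there is a definable $J$ with $J_W\leqslant J\trianglelefteq V$ and $V/J$ critical. By Lemma \ref{critical sections} the core of $J$ in $G$ is infinite. But $J\leqslant K$, a contradiction.
\end{proof}

\subsection{Conjugacy classes}
Let $n=\rk(G)>0$. Adapting terminology from \cite{johnson}, call a definable subset of $G$ `heavy' if it has rank $n$.

If $Y,Y'$ are heavy, then by Fact \ref{rank facts} the map $(y,y')\mapsto y(y')^{-1}$ on $Y\times Y'$ has a fiber of rank $n$. So $Y\cap gY'$ is heavy for some $g$. Likewise $Y\cap Y'g$ is heavy for some $g$. In fact this holds for infinitely many $g$, since removing finitely many fibers does not lower the rank $2n$ of $Y\times Y'$. We deduce:
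\begin{quote}
($\dagger$) Given heavy sets $Y_1,\dots,Y_m$ and $d\in\omega$, there are distinct $\varepsilon_1,\dots,\varepsilon_d\in G$ such that each of the sets $\{y\in Y_i:y\varepsilon_1,\dots,y\varepsilon_d\in Y_i\}$ is heavy.
\end{quote}
Indeed, choose $g_i$ such that $Z_0=\bigcap_ig_iY_i$ is heavy. Then choose distinct $\varepsilon_j$ successively so that $Z_j=Z_{j-1}\cap Z_{j-1}\varepsilon_j^{-1}$ is heavy. The $i$-th set in ($\dagger$) contains $g_i^{-1}Z_d$.

The splitting argument in the next proof is modeled on Johnson's treatment of infinitesimals. Passing to the Shelah expansion lets us avoid asking whether heaviness is definable in families.

\begin{lemma}\label{differences}
If $G$ is critical, then $S\subseteq X^{-1}X$ for every heavy $X$.
\end{lemma}
\begin{proof}
Call a tuple $(\varepsilon_1,\dots,\varepsilon_d)$ `good' if for every finite $E\subseteq G$ there is $y\in X$ such that
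$$y\in Xh\iff y\varepsilon_j\in Xh\qquad\text{for all }h\in E\text{ and }j\leqslant d.$$
This is a type-definable condition, and it passes to subtuples. We claim that for each $d$ there is a good $d$-tuple of distinct elements.

Suppose not. By compactness there is $s$ such that, for each $d$-tuple of distinct elements, the failure is witnessed by a set $E$ of size at most $s$. Given heavy sets $Y_1,\dots,Y_m\subseteq X$, take $\varepsilon_1,\dots,\varepsilon_d$ as in ($\dagger$), and take such a set $E$. The translates $Xh$ with $h\in E$ cut $G$ into finitely many cells. Each $Y_i$ has a heavy subset $Y_i'$ such that each of $Y_i',Y_i'\varepsilon_1,\dots,Y_i'\varepsilon_d$ lies in $Y_i$ and in a single cell. By the choice of $E$, these cells are not all the same. So each $Y_i$ has heavy intersection with at least two cells. Starting from $X$ and iterating $t$ times, we find at most $st$ translates of $X$ which cut out at least $2^t$ non-empty cells. For large $t$ this contradicts NIP, by the Sauer--Shelah lemma. This proves the claim.

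By compactness there is an infinite sequence $(\varepsilon_j)_{j\in\omega}$ of distinct elements all of whose finite subtuples are good. Let $M$ be any small model containing $F$ and the $\varepsilon_j$, and defining $G$ and $X$. By compactness again there is $y\in X$ satisfying the displayed equivalence for all $h\in G(M)$ and all $j$. Put
$$L=\{h\in G(M):y\in Xh\},\qquad K=\{g\in G(M):Lg=L\}.$$
Then $K$ is a subgroup definable in $M^{\mathrm{Sh}}$. It contains every $\varepsilon_j$, so it is infinite. Since $1\in L$, we have $K\subseteq L\subseteq X^{-1}X$. In the theory of $M^{\mathrm{Sh}}$ the group $G$ is still critical and has the same rank. So Lemma \ref{minimality} gives $\langle F^{G(M)}\rangle\leqslant K$. As $M$ can be chosen to contain any given finite set, $S\subseteq X^{-1}X$.
\end{proof}

\begin{theorem}\label{locally finite}
A definable group of finite exponent and dp-rank at most $2$ is locally finite.
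\end{theorem}
\begin{proof}
We run the following argument in the first case, and then in the second. By Lemma \ref{critical quotient} it suffices to show that there is no critical group, so suppose $G$ is critical.

The normal subgroup $C_G(S)$ does not contain the non-abelian group $F$, so it is trivial. Hence, by Lemma \ref{minimality}, every $a\neq1$ has finite centralizer. For $a\in S\setminus\{1\}$ the class $a^G\subseteq S$ is therefore heavy. By Lemma \ref{differences} we have $S=(a^G)^{-1}a^G$, so $S$ is definable and heavy. It follows that each non-trivial conjugacy class $a^S$ of $S$ is heavy.

Let $X\subseteq S$ be heavy and $h\in S$. The set $Y=X\setminus Xh$ is disjoint from $Yh$, so $h\notin Y^{-1}Y$. By Lemma \ref{differences}, $Y$ is not heavy. If $X'\subseteq S$ is also heavy, then $X'\cap Xh^{-1}$ is heavy for some $h$, necessarily in $S$. As $Xh^{-1}\setminus X=(X\setminus Xh)h^{-1}$ is not heavy, $X'\cap X$ is non-empty.

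Thus all non-trivial elements of $S$ are conjugate in $S$. So they all have the same order, a prime $\ell$. For $a\in S\setminus\{1\}$ there is $g\in S$ with $a^g=a^{-1}$. If $\ell$ were odd we would get $a=a^{g^\ell}=a^{-1}$, which is absurd. So $\ell=2$ and $S$ is abelian, contradicting $F\leqslant S$.
\end{proof}

\section{Local finiteness to solvability}\label{solvability section}
By Theorem \ref{locally finite}, Corollary \ref{normal metabelian} applies to every infinite definable quotient of a group of finite exponent and dp-rank at most $2$. It remains to show that one cannot go on factoring out metabelian subgroups forever.

In this section, until Theorem \ref{main}, \uline{assume that $G$ has finite exponent $e$ and that $\rk(G)\leqslant2$}. By Fact \ref{group facts}(1), fix $c\geqslant2$ greater than the class of every $3$-generated nilpotent group of exponent dividing $e$.

\begin{lemma}\label{bounded class}
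Let $R\leqslant G$ be definable and solvable. Every connected subgroup $N$ of $R$ is nilpotent of class less than $c$.
\end{lemma}
\begin{proof}
Apply the construction in the proof of Lemma \ref{envelope} inside $R$, and split the factors into primary components. This gives a series $R=R_0\geqslant\dots\geqslant R_m=1$ of definable normal subgroups of $R$, whose factors are abelian of prime power exponent.

We first show that $N$ is locally nilpotent. Let $V=R_i/R_{i+1}$ be a $p$-group, and let $\bar N$ be the image of $N$ in $\operatorname{Aut}(V)$. Let $n$ be the Baldwin--Saxl bound for the stabilizers in $R$ of elements of $V$. Suppose $E\leqslant\bar N$ is a finite elementary abelian $\ell$-group, with $\ell\neq p$. By coprime action, $V$ is generated by elements whose stabilizers in $E$ have index at most $\ell$. These stabilizers intersect trivially, so $|E|\leqslant\ell^n$.

A maximal abelian normal subgroup of a finite $\ell$-group is self-centralizing, so the finite $\ell$-subgroups of $\bar N$ have bounded order. Hence there is $s$ such that, in every finite $L\leqslant\bar N$, the largest normal $p$-subgroup $O_p(L)$ has index at most $s$. Since $O_p(L_2)\cap L_1\leqslant O_p(L_1)$ for $L_1\leqslant L_2$, among any $s+1$ elements of the locally finite group $\bar N$ there are two whose quotient lies in $O_p(L)$ for every finite $L$ containing them. So $O_p(\bar N)$ has index at most $s$. Its preimage in $N$ is invariant, so $\bar N$ is a $p$-group by genericity. This holds for every factor $V$. Therefore all chief factors of a finite subgroup of $N$ are central, and $N$ is locally nilpotent.

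Let $q$ be a generic of $N$, invariant over a small model $M$ defining $N$ and the $R_i$. By Fact \ref{morley nilpotence}, some word $w=[x_{\sigma(1)},\dots,x_{\sigma(c)}]$ vanishes on realizations of $q^{\otimes c}|_M$. We deduce:
\begin{quote}
($\ddagger$) If $L\trianglelefteq N$ is $M$-invariant, and $N/L$ is metabelian or nilpotent of class at most $c$, then $\gamma_c(N)\leqslant L$.
\end{quote}
In such a quotient, if all variables of $w$ but one are fixed, the values of the remaining one for which $w$ vanishes form a subgroup. In the nilpotent case this is multilinearity. In the metabelian case it follows from the commutator identities, because the conjugation operators on the derived subgroup commute with each other. Now let $(a_1,\dots,a_c)$ be a Morley sequence of $q$ over $M$. Suppose that $w(a_1,\dots,a_i,g_{i+1},\dots,g_c)\in L$ for all $g_j\in N$, as is the case for $i=c$. The elements of $N$ which can replace $a_i$ here form an $(M,a_{<i})$-invariant subgroup containing $a_i$, and by genericity this is all of $N$. Downward induction on $i$ gives ($\ddagger$).

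We now prove that $N$ is nilpotent, by induction on $m$. The connected subgroup $N_1=(N\cap R_1)^{00}$ is normal in $N$, and it is nilpotent by the inductive hypothesis. Since $N'\leqslant N\cap R_1$, every conjugacy class of $N/N_1$ is bounded. As $N$ is connected, $N/N_1$ is abelian. So $N/N_1'$ is metabelian, and hence nilpotent by ($\ddagger$). By Fact \ref{group facts}(3), $N$ is nilpotent. Finally ($\ddagger$) with $L=\gamma_{c+1}(N)$ gives $\gamma_c(N)=\gamma_{c+1}(N)$, so $\gamma_c(N)=1$.
\end{proof}

\begin{lemma}\label{exponent solvable}
The group $G$ has a definable solvable normal subgroup of finite index.
\end{lemma}
\begin{proof}
Let $\mathcal{R}$ be the directed family of definable solvable normal subgroups of $G$, and put $\Omega=\bigcup_{R\in\mathcal{R}}R^{00}$. This is a normal subgroup of $G$ contained in $G^{00}$. By Lemma \ref{bounded class} it has derived length at most $c$. So $\Omega$ lies in the definable normal set $X=\{x\in G:\delta_c(x^G)=\{1\}\}$.

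By Lemma \ref{envelope}, each $x\in X$ lies in some $R\in\mathcal{R}$. Then $x$ has boundedly many conjugates modulo $R^{00}$, so $[x,g]\in R^{00}$ for all $g\in G^{00}$. Thus the type-definable set $\{[x,g]:x\in X,\ g\in G^{00}\}$ lies in $\Omega$. By Lemma \ref{envelope} it lies in a single $R_1\in\mathcal{R}$.

Let $C$ be the centralizer in $G/R_1$ of the image of $X$. It is definable and normal, and it contains the image of $G^{00}$. Since $\Omega\subseteq X\cap G^{00}$, the image of $\Omega$ lies in $Z(C)$. So the preimage $R_2$ of $Z(C)$ belongs to $\mathcal{R}$ and contains $\Omega$.

Suppose $G/R_2$ is infinite. By Theorem \ref{locally finite}, Fact \ref{group facts}(2) and Corollary \ref{normal metabelian}, some $R_3\in\mathcal{R}$ contains $R_2$ with infinite index. But $R_3^{00}\leqslant\Omega\leqslant R_2$, and a definable subgroup of bounded index has finite index, a contradiction.
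\end{proof}

We can now drop the assumption on the exponent and prove Theorem 1.

\begin{theorem}\label{main}
Every definable group $G$ of dp-rank at most $2$ has a definable solvable normal subgroup of finite index.
\end{theorem}
\begin{proof}
By Corollary \ref{metabelian by exponent} there is a definable metabelian normal subgroup $N$ with $G/N$ of finite exponent. Apply Lemma \ref{exponent solvable} to $G/N$ and take the preimage.
\end{proof}

\end{document}
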